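\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Long Suits and Exact Change:\\ Two-Person Whist is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-person whist is the basic model of trick-taking card play. Two players hold open hands, must follow suit, and try to take as many tricks as possible. W\"astlund solved the game with one suit, and Bonnet, Jamain and Saffidine proved that its extension to six hands is $\PSPACE$-complete. The complexity of the game with two hands and many suits has remained open. We show that it is $\PSPACE$-complete. The hard deals have no trumps, and one player's cards are consecutive in every suit, so each suit splits into at most three blocks of cards with a common owner. With at most two blocks per suit, the game can be solved in polynomial time. We also show that, for hands of $n$ cards and every fixed $\varepsilon>0$, it is $\PSPACE$-hard to approximate the number of tricks within an additive error of $n^{1-\varepsilon}$.

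The reduction passes through a game that we call Exact Change, in which Bob presents bills and Alice must pay each one exactly from a stock of coins. In the card game, Bob presents a bill by running a long suit, and Alice pays with her discards. Two further suits, only one of which Bob has time to run, let him punish any inexact payment.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whist, Bridge, Skat and Spades are trick-taking games. In each round, or trick, one player leads a card, and the others must play a card of the same suit if they can. A player who cannot follow suit discards. In the absence of trumps, the highest card of the suit led takes the trick, and its owner leads next. The simplest game of this kind has two players who see each other's cards (Figure~\ref{fig:deal}). It is called \emph{two-person whist}~\cite{WastlundSymmetric}.

\begin{figure}[ht]
\centering
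\begin{tabular}{clll}
\toprule
Suit & Alice & Bob & Shape\\
\midrule
$\spadesuit$ & A 3 2 & K Q & $(1,2,2)$\\
$\heartsuit$ & A & K Q J 10 & $(1,4,0)$\\
$\diamondsuit$ & K Q J & A & $(0,1,3)$\\
\bottomrule
\end{tabular}
\caption{A deal with seven cards in each hand. The shape of a suit lists the number of Alice's cards above Bob's, the number of Bob's cards, and the number of Alice's cards below Bob's. Once the ace of hearts is gone, every heart that Bob leads forces Alice to discard.}
\label{fig:deal}
\end{figure}

The mathematical study of this game goes back to Lasker~\cite{Lasker}, who considered the case of one suit in 1929. Play with open hands also matters in practice, since programs for Bridge evaluate a position by sampling the hidden cards and solving the resulting open deals~\cite{Ginsberg}.

To ask about complexity, we let the number of suits and the number of ranks grow. Bonnet, Jamain and Saffidine~\cite{BJS} proved that trick-taking between two teams is then $\PSPACE$-complete with six hands. With several hands in a team, a reduction can use the passage of the lead from one partner to another. With two hands this tool is missing, and the known results for that case are positive ones~\cite{WastlundSingle,WastlundSymmetric}.

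Those positive results concern deals in which nobody ever discards. We show that discards make the two-hand game $\PSPACE$-complete, even when the play within each suit is very simple.

\subsection{The problem and our results}

\begin{definition}[Two-person whist]\label{def:whist}
A \emph{deal} consists of a finite set of cards, partitioned into totally ordered \emph{suits}, a division of the cards into two \emph{hands} of $n$ cards, held by Alice and Bob, and a player who is \emph{on lead}. Both hands are visible.

In a \emph{trick}, the player on lead plays any card. The opponent must \emph{follow} with a card of the same suit if possible. Otherwise the opponent is \emph{void} in that suit and \emph{discards} any card. The highest card played in the suit led wins the trick. Both cards are removed, and the winner is on lead. Play ends after $n$ tricks. The \emph{value} of the deal is the largest number of tricks that Bob can guarantee.
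\end{definition}

An instance lists the cards of a deal explicitly, together with a target $\theta$. A \emph{block} is a maximal set of consecutive cards of one suit that belong to the same player. Here consecutive refers to the cards present in the deal. A deal is \emph{solid} if Bob has at most one block in each suit. A solid deal thus has at most three blocks per suit.

\begin{theorem}\label{thm:main}
Deciding whether a deal of two-person whist has value at least $\theta$ is $\PSPACE$-complete. This holds even for solid deals with Bob on lead and the majority target $\theta=\lfloor n/2\rfloor+1$.
\end{theorem}

\paragraph{Our results.} Besides Theorem~\ref{thm:main}, we prove the following.
\begin{itemize}
\item \emph{Approximation.} For every fixed $\varepsilon>0$, approximating the value within an additive error of $n^{1-\varepsilon}$ is $\PSPACE$-hard (Theorem~\ref{thm:approx}).
\item \emph{Three blocks are needed.} The value of a deal with at most two blocks per suit can be computed in polynomial time (Proposition~\ref{prop:two}).
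\item \emph{Exact Change.} The payment game that we use as an intermediate problem is $\PSPACE$-complete with all numbers in unary (Theorem~\ref{thm:change}).
\end{itemize}

\subsection{Trick-taking games and prior work}

Kahn, Lagarias and Witsenhausen~\cite{KLW} studied two-person play in a single suit, and W\"astlund~\cite{WastlundSingle} gave an efficient algorithm for its value. W\"astlund~\cite{WastlundSymmetric} also analyzed \emph{symmetric} deals, in which the two players have equally many cards in each suit. He showed that the outcome of such a deal is determined by a sum of values of the individual suits, taken in a certain semigroup. See~\cite{WastlundAlgebra} for an account of this theory and of related card games.

The closest earlier hardness result is the six-hand theorem of Bonnet, Jamain and Saffidine~\cite{BJS}, proved by a reduction from Generalized Geography. Theorem~\ref{thm:main} lowers the number of hands to the minimum possible, and it implies hardness for every larger number (Section~\ref{sec:consequences}). To our knowledge, the two-hand game was not previously known to be $\mathsf{NP}$-hard. Bonnet~\cite{Durak} proved $\PSPACE$-completeness for two-player Durak, but that is a shedding game with different rules.

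Our reduction starts from a query game on formulas whose $\PSPACE$-completeness is due to Chan~\cite{Chan}. This is the only external theorem that the hardness proof uses. We encode choices in a bounded number of digits, a standard method for proving strong $\mathsf{NP}$-hardness~\cite{GJ}. Bob's rule of discarding only from suits in which he is longer is the familiar Bridge principle of keeping length with the opponent; compare the symmetrization in~\cite{WastlundAlgebra}. We also use a deadline to ration a player's moves, and a strategy that abandons the simulation for good once the opponent deviates. Both devices appear in the $\PSPACE$-completeness proof for Kalah by Dickey and Mader~\cite{Kalah}.

\section{Proof overview}\label{sec:overview}

Membership is immediate, since a play has only $n$ tricks. We describe the reduction.

\paragraph{Exact Change.} Bob has a list of bills and a budget $R$, and Alice has a list of coins. Bob presents bills one at a time, of total value at most $R$. Alice must pay each bill exactly before she sees the next. In the hard instances, one kind of bill makes her give up one of the two literals of a variable. Another kind makes her produce a literal of a clause.

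\paragraph{The clock.} In the deal, Alice has one very long suit in which Bob holds the highest cards. Whenever she gains the lead, she can drive out one of them. So Bob can afford to lose the lead only a limited number of times. Every other suit is headed by cards of Alice, which Bob must drive out before his own cards in that suit win. This gives each suit a \emph{price}, and it gives Bob a limit on the total price of the suits that he can use.

\paragraph{Bills and coins.} A bill of value $d$ is a suit of price $d$ that forces $4d$ discards from Alice. (We omit a scale factor in this overview.) A discard normally costs her a trick. A coin of value $u$ is a suit in which her first $u$ discards cost a trick each and her next $3u$ discards are free. After bills of total value $D$, she has therefore lost at least $D$ tricks. She has lost exactly $D$ only if she has used whole coins of total value $D$.

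\paragraph{Tests and shields.} The difficulty is that Alice could use part of a coin for one bill and the rest for another. To prevent this, Bob needs a way to collect her loss at any moment. He has two \emph{tests}, suits that force a very large number of discards, and he can afford one of them. Alice can survive a test only by discarding from a special suit, a \emph{shield}, that Bob cannot afford to run afterwards. Shields of higher price cost her more tricks. If Bob has spent $D$ on bills, she needs a shield of cost $K+R-D$, where $K$ is a large parameter. Her allowance is $K+R$, so she survives only if she has lost at most $D$ on the bills.

With a single test, Alice could put her early discards into the shield that she will need later. The two tests therefore require different families of shields. Bob chooses the test for which she has prepared less.

\paragraph{Unrestricted play.} Either player may lead any suit, and Alice may refuse a trick or discard a high card. Against arbitrary play by Alice, we use a potential that counts her lost and doomed cards in each suit. Against arbitrary play by Bob, Alice treats a suit as bought when few of her high cards in it remain. She pays the bills that Bob buys until he buys a test or exceeds the budget $R$. From then on one shield supplies all the discards that she needs.

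\paragraph{Organization.} Section~\ref{sec:prelim} defines Exact Change and the potential, and Section~\ref{sec:membership} gives the upper bounds. Section~\ref{sec:change} proves that Exact Change is hard. Section~\ref{sec:construction} constructs the deal, and Sections~\ref{sec:bob} and~\ref{sec:alice} give the two strategies. Section~\ref{sec:main} completes the proofs, and Section~\ref{sec:consequences} lists open questions. Appendix~\ref{app:two} treats deals with two blocks per suit.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exact Change}

\begin{definition}[Exact Change]\label{def:change}
An instance consists of a list of \emph{coins}, a list of \emph{bills}, and a \emph{budget} $R$. The values of the coins and bills, and the budget, are positive integers written in unary.

In each round, Bob presents a bill that he has not presented before. The total value of all presented bills must be at most $R$. Alice then \emph{pays} the bill with a set of previously unused coins whose values sum exactly to its value. Bob wins if Alice cannot pay. Alice wins if Bob has no bill that he may present.
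\end{definition}

\subsection{Shapes and losses}

In a solid deal, Alice's cards in each suit are divided into \emph{high} cards, which lie above all of Bob's, and \emph{low} cards, which lie below all of Bob's. These labels are fixed at the start. The current \emph{shape} of a suit is $(h,b,\ell)$, where Alice holds $h$ high cards and $\ell$ low cards and Bob holds $b$ cards. All counts are taken between tricks. We write $x^+=\max\{x,0\}$.

\begin{definition}[Loss]\label{def:loss}
For a suit $S$ of current shape $(h,b,\ell)$, put
\[
 \phi_S=\#\{\text{Alice's cards of $S$ played to tricks that Bob won}\}+\min\{\ell,(b-h)^+\}.
\]
The \emph{loss} $w_S$ is the current value of $\phi_S$ minus its initial value. We write $k_S$ for the number of cards of $S$ that Alice has discarded. Bob plays \emph{safely} if he discards only from suits in which he holds more cards than Alice.
\end{definition}

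At the end of play, $\sum_S\phi_S$ is the number of Bob's tricks.

\begin{lemma}[Losses persist]\label{lem:persist}
Bob can always play safely. As long as he does so, no $w_S$ decreases, whatever cards are led.
\end{lemma}
\begin{proof}
If Bob must discard, Alice was longer in the suit led before the trick. The hands have equal size, so Bob is longer in some other suit.

Consider a trick that involves $S$. Suppose first that both players play cards of $S$. If Alice plays high, neither term of $\phi_S$ changes. If she plays low, the first term rises by one and the second falls by at most one. The same holds if she discards from $S$. If $S$ is led and the other player is void, the second term is zero before and after the trick. Finally, if Bob safely discards from $S$, then $b>h+\ell$, and the second term equals $\ell$ before and after the trick.
\end{proof}

\begin{lemma}[The cost of discards]\label{lem:cost}
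Suppose that Bob has played safely so far.
\begin{enumerate}
\item If $S$ has initial shape $(c,c+g,0)$, then $w_S\ge k_S$.
\item If $S$ has initial shape $(c,c+g,g+L)$ with $g,L\ge1$, and Bob has not discarded from $S$, then
\[
 w_S\ge\min\{k_S,L\}\qquad\text{and}\qquad w_S\ge k_S-g.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Bob wins every trick on which Alice discards, so $\phi_S\ge k_S$. The initial value of $\phi_S$ is $0$ in item~1 and $g$ in item~2. This proves item~1 and the last inequality.

By Lemma~\ref{lem:persist}, it remains to show that each of the first $L$ discards from $S$ raises $\phi_S$ by at least one. It raises the first term, so we check that it does not lower the second. This is clear if the card is high. Suppose that it is low, and let $(h,b,\ell)$ be the shape before the trick. If $b>0$, then both players have played a card of $S$ to every trick led in $S$. Hence $h+\ell-b$ equals $L$ minus the number of earlier discards from $S$, and is positive. So $(b-h)^+\le\ell-1$, and this also holds if $b=0$. The second term is therefore $(b-h)^+$ before and after the discard.
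\end{proof}

\section{Whist is in PSPACE}\label{sec:membership}

\begin{proposition}[Membership]\label{prop:membership}
The value of a deal can be computed in polynomial space.
\end{proposition}
\begin{proof}
The game tree has depth $2n$, each position has at most $n$ successors, and positions have polynomial size. Evaluate the tree depth first.
\end{proof}

For solid deals with a fixed number $m$ of suits, dynamic programming takes polynomial time. Indeed, the remaining game is determined by the player on lead and the $m$ shapes, which leaves at most $2(n+1)^{3m}$ cases. The next result allows any number of suits. Its proof is in Appendix~\ref{app:two}.

\begin{proposition}[Two blocks]\label{prop:two}
The value of a deal with at most two blocks in each suit can be computed in polynomial time.
\end{proposition}

\section{From formulas to Exact Change}\label{sec:change}

The \emph{query game} is played on a CNF formula $\varphi$ with $v$ variables and an integer $0\le r\le v$. Bob asks for the values of at most $r$ distinct variables, one at a time, and Alice answers each question with a truth value. Bob wins if the answers make every literal of some clause false. Otherwise Alice wins.

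\begin{theorem}[Chan~\cite{Chan}]\label{thm:chan}
Given $\varphi$ and $r$, deciding whether Bob wins the query game is $\PSPACE$-complete.
\end{theorem}

For unsatisfiable $\varphi$, the least $r$ for which Bob wins is the resolution depth of $\varphi$. Chan proves hardness for the number of rounds in the pebble game of Raz and McKenzie~\cite{RM}, which is the following special case. Given a directed acyclic graph with one sink, take a variable for each vertex, and fix the sink to be false. For each vertex, take the clause saying that it is true if all its predecessors are true. See also~\cite{CLNV}, where hardness is extended to graphs of indegree two.

\begin{theorem}[Exact Change]\label{thm:change}
Deciding whether Bob wins an instance of Exact Change is $\PSPACE$-complete.
\end{theorem}
\begin{proof}
A play has at most one round per bill, and each move has a short description, so the problem is in $\PSPACE$. For hardness, take an instance $(\varphi,r)$ of the query game, and number the literals $1,\ldots,2v$.

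\emph{The instance.} Create one \emph{request} for each variable and one for each clause, and number the requests $1,2,\ldots$. If request $i$ is a variable, let $N(i)$ consist of its two literals, and give it weight $\omega_i=1$. If it is a clause, let $N(i)$ consist of the literals of the clause, and put $\omega_i=r+1$. Write $[a_0,\ldots,a_4]=\sum_ja_jM^j$. The bills and coins are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Item & Value\\
\midrule
a bill for each request $i$ & $[1,\ i,\ 1,\ 2v,\ \omega_i]$\\
a \emph{literal coin} for each literal $a$ & $[0,\ 0,\ 1,\ a,\ 0]$\\
a \emph{link coin} for each pair $(i,a)$ with $a\in N(i)$ & $[1,\ i,\ 0,\ 2v-a,\ \omega_i]$\\
\bottomrule
\end{tabular}
\end{center}
The base $M$ is one more than the sum of all digits of all items, so sums of distinct items have no carries. The budget is $R=(2r+2)M^4-1$. All these numbers are polynomially bounded.

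A set of bills fits the budget exactly when its total weight is at most $2r+1$. So Bob can present at most one clause bill, and a play with a clause bill contains at most $r$ variable bills.

Consider a payment of bill $i$. By digits $0$ and $2$, it consists of one link coin and one literal coin. By digit $1$, the link coin is $(i,a)$ for some $a\in N(i)$. By digit $3$, the literal coin is $a$. Conversely, every such pair pays the bill. No other bill uses the link coins of request $i$. Thus paying bill $i$ amounts to giving up one unused literal coin in $N(i)$.

\emph{Bob wins the query game.} He presents the bills of the variables that his strategy asks for, and he regards the literal given up by Alice as false. After at most $r$ bills, all literal coins of some clause are gone. He presents the bill of that clause, and Alice cannot pay.

\emph{Alice wins the query game.} A variable bill can always be paid. Indeed, the only other bill that can have used one of its two literal coins is the single clause bill, which uses just one. Until a clause bill appears, Alice answers the first $r$ variable bills by her strategy, giving up the false literal. She pays all other variable bills arbitrarily. If a clause bill appears, at most $r$ variable bills precede it. Her answers do not falsify the clause, so one of its literal coins is unused, and she can pay.
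\end{proof}

\section{The construction}\label{sec:construction}

Fix an instance of Exact Change with budget $R$, and an integer \emph{scale} $\lambda\ge1$. Sections~\ref{sec:construction}--\ref{sec:alice} establish the following theorem.

\begin{theorem}[Exact Change to whist]\label{thm:reduction}
In time polynomial in $\lambda$ and the size of the instance, one can compute a solid deal with Bob on lead and an integer $\theta_0$ with the following properties. If Alice wins the instance, the deal has value at most $\theta_0$. If Bob wins the instance, the deal has value at least $\theta_0+\lambda$.
\end{theorem}

\subsection{The pieces}

Let $\Delta$ be the total value of all bills, and put
\[
 K=4\lambda(R+\Delta),\qquad s=3R+2,\qquad \sigma=K+\lambda R.
\]
The number $s$ will bound the total price that Bob can afford, and $\sigma$ is the total loss that Alice can afford. Note that $\sigma+\lambda\le2K$.

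Every suit $S$ other than the clock has a \emph{price} $p_S$ and a \emph{yield} $g_S$, and is of one of two kinds. The \emph{time unit} $\tau$ is specified below.
\begin{itemize}
\item An \emph{attack suit} has initial shape $(\tau p_S,\ \tau p_S+g_S,\ 0)$.
\item A \emph{reserve suit} also has a \emph{cost} $L_S$. Its initial shape is $(\tau p_S,\ \tau p_S+g_S,\ g_S+L_S)$.
\end{itemize}
So Bob is longer by $g_S$ cards in an attack suit, and Alice is longer by $L_S$ cards in a reserve suit. In Figure~\ref{fig:deal}, hearts have the form of an attack suit and spades that of a reserve suit. Table~\ref{tab:suits} lists the \emph{main suits}. We identify each bill and coin with its suit. The shields $X_0,\ldots,X_R$ form the \emph{family} of the test $X$, and $Y_0,\ldots,Y_R$ form the family of $Y$.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Suit & Kind & Price $p_S$ & Yield $g_S$ & Cost $L_S$\\
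\midrule
each bill, of value $d$ & attack & $d$ & $4\lambda d$ & \\
test $X$ & attack & $2R+2$ & $20K$ & \\
test $Y$ & attack & $R+1$ & $10K$ & \\
each coin, of value $u$ & reserve & $s+1$ & $3\lambda u$ & $\lambda u$\\
shield $X_j$, $0\le j\le R$ & reserve & $j+1$ & $20K$ & $K+\lambda j$\\
shield $Y_j$, $0\le j\le R$ & reserve & $R+2+j$ & $10K$ & $K+\lambda j$\\
\bottomrule
\end{tabular}
\caption{The main suits.}
\label{tab:suits}
\end{table}

For each test $T\in\{X,Y\}$ and each of its shields $T_j$, the prices satisfy
\begin{equation}\label{eq:prices}
 p_T+p_{T_j}=2R+3+j.
\end{equation}

\subsection{The clock and the filler}

Put
\[
 E=\sum_{S\text{ reserve}}g_S,\qquad \tau=(s+1)E+3,\qquad t=\tau s+1.
\]
Let $N_A$ and $N_B$ be the numbers of cards of Alice and Bob in the main suits. Two more suits complete the deal.
\begin{itemize}
\item The \emph{filler} is an attack suit of price $s+1$ and yield $N_A+1$. It supplies Bob's discards.
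\item The \emph{clock} has initial shape $(0,\ t,\ t+N_B+1)$. We do not count it as a reserve suit, but Lemma~\ref{lem:cost}(2) applies to it with $g=t$ and $L=N_B+1>2K$.
\end{itemize}
Each hand then has
\begin{equation}\label{eq:size}
 n=N_A+N_B+1+\tau(s+1)+t
\end{equation}
cards. Bob is on lead. Every count is polynomial in $\lambda$ and the unary size of the instance, so the deal can be written down in polynomial time.

Initially $\sum_S\phi_S=t+E$. Hence at the end of any play,
\begin{equation}\label{eq:score}
 \text{the number of Bob's tricks}=t+E+\sum_Sw_S.
\end{equation}
We set $\theta_0=t+E+\sigma$.

\section{Bob's strategy when he wins Exact Change}\label{sec:bob}

In this section Bob has a winning strategy in Exact Change, and Alice plays the deal arbitrarily.

\subsection{Running suits}

To \emph{run} a main suit, Bob leads it whenever he is on lead, until he has no card of it left. His play begins with a \emph{campaign}, in which he runs distinct main suits of total price at most $s$, one after another. He may choose each suit when the previous run is complete. During the campaign he discards only from the filler. Afterwards he plays safely and otherwise arbitrarily.

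\begin{lemma}[Campaigns]\label{lem:campaign}
\leavevmode
\begin{enumerate}
\item Every run of a campaign is completed. Bob's discards from the filler are possible and safe.
\item Suppose that Bob has just completed the runs of a set $\mathcal A$ of attack suits, and no others. Then $\sum_{S\notin\mathcal A}k_S=\sum_{S\in\mathcal A}g_S$.
\item If he next runs a reserve suit $Z$, then at the end of that run $\sum_{S\notin\mathcal A\cup\{Z\}}k_S\ge\sum_{S\in\mathcal A}g_S-L_Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Alice wins a trick led by Bob only by playing a high card of the suit that he is running. So she gains the lead at most $\tau s=t-1$ times during the campaign. While Bob has a clock card, she loses the lead whenever she leads the clock. Hence she leads it at most $t-1$ times, and Bob keeps a clock card throughout the campaign.

Bob is initially longer in the filler by $N_A+1$ cards, and a filler lead by Alice preserves this difference. She leads main suits at most $N_A$ times. So Bob discards at most $N_A$ times and stays longer in the filler. Since he keeps a clock card, the play cannot end during the campaign. The play is finite, so every run is completed. This proves item~1.

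Alice discards only on tricks led in the suits that Bob runs. Let $S\in\mathcal A$. All $\tau p_S+g_S$ of Bob's cards of $S$ went to tricks led in $S$. Alice is shorter in $S$ as long as she holds a card of it, so she played all her $\tau p_S-k_S$ undiscarded cards of $S$ to these tricks. She discarded on the other $g_S+k_S$. Therefore $\sum_Sk_S=\sum_{S\in\mathcal A}(g_S+k_S)$, which is item~2.

Likewise, Bob's cards of $Z$ went to $\tau p_Z+g_Z$ tricks led in $Z$. Alice played a card of $Z$ to at most $\tau p_Z+g_Z+L_Z-k_Z$ of them, so she discarded on at least $k_Z-L_Z$. Adding this term to the preceding count gives item~3.
\end{proof}

In particular, Lemma~\ref{lem:cost} applies to every suit throughout the campaign, and Lemma~\ref{lem:persist} applies throughout the play.

\subsection{The strategy}

Call a reserve suit \emph{spent} if $k_S\ge L_S$. A spent suit stays spent, and its loss is at least $L_S$. Let $V$ be the total value of the spent coins, and let $D$ be the total value of the bills that Bob has run. Initially $V=D=0$.

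\begin{definition}[Bob's strategy]\label{def:bob}
The campaign has three steps.
\begin{enumerate}
\item Bob runs the bill chosen by his winning strategy in Exact Change. If $V=D$ after the run, he takes the coins that became spent during it as Alice's payment, and repeats this step. If $V\ne D$, he goes to step~2.
\item Of the two families of shields, he chooses one, $\mathcal F$, with the smaller value of $\sum_{S\in\mathcal F}k_S$, breaking ties arbitrarily. He runs the test $T$ of that family.
\item If there is a spent shield $Z$ with $D+p_T+p_Z\le s$, he runs one such shield.
\end{enumerate}
\end{definition}

If $V=D$ both before and after a run in step~1, the newly spent coins form a legal payment. Bob's strategy in Exact Change is winning, so this cannot continue forever. He therefore reaches step~2, with $V\ne D$ and $D\le R$. He can afford either test, because $D+p_T\le R+(2R+2)=s$.

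\subsection{Punishing an inexact payment}

\begin{lemma}[Inexact payments]\label{lem:inexact}
From the start of step~2 onwards, $\sum_{S\notin\mathcal F}w_S\ge\lambda(D+1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:persist}, it suffices to consider the start of step~2. Put $W=\sum_{S\notin\mathcal F}w_S$ and $z=\sum_{S\in\mathcal F}k_S$. By Lemma~\ref{lem:campaign}(2), Alice has made exactly $4\lambda D\le K$ discards from suits that Bob has not run.

We apply Lemma~\ref{lem:cost} to these suits. A spent coin of value $u$ has $w_S\ge\lambda u$ and $w_S\ge k_S-3\lambda u$. Every other suit that has not been run has $w_S\ge k_S$. For an attack suit this is item~1 of that lemma. For an unspent coin it follows from $k_S<L_S$, and for a shield or the clock it follows from $k_S\le K$.

All losses are nonnegative, and Alice has made at least $z$ discards from the other family of shields. Counting that family and the spent coins gives
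\[
 W\ge\lambda V+z.
\]
Counting all suits outside $\mathcal F$ that have not been run gives
\[
 W\ge4\lambda D-z-3\lambda V.
\]
If $V\ge D+1$, the first bound proves the lemma. If $V\le D-1$, the average of the two bounds gives $W\ge2\lambda D-\lambda V\ge\lambda(D+1)$.
\end{proof}

\begin{theorem}[Bob's guarantee]\label{thm:bob}
If Bob wins the instance of Exact Change, his strategy takes at least $\theta_0+\lambda$ tricks.
\end{theorem}
\begin{proof}
Suppose that he takes fewer in some play. By \eqref{eq:score} and Lemma~\ref{lem:persist}, at all times
\begin{equation}\label{eq:small}
 \sum_Sw_S<\sigma+\lambda=K+\lambda(R+1)\le2K.
\end{equation}
So at most one shield becomes spent during the campaign.

During the campaign, every suit other than a spent shield has $k_S\le4w_S$. Indeed, Lemma~\ref{lem:cost} gives $k_S\le w_S$ for attack suits and unspent shields. It gives the same for the clock, where $w_S<2K<N_B+1$. For a coin of value $u$, use $w_S\ge\min\{k_S,\lambda u\}$ if $k_S\le4\lambda u$, and $w_S\ge k_S-3\lambda u$ otherwise. Hence
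\begin{equation}\label{eq:capacity}
 \sum_{S\text{ not a spent shield}}k_S<8K.
\end{equation}

After step~2, Alice has made at least $g_T\ge10K$ discards, by Lemma~\ref{lem:campaign}(2). So exactly one shield $Z$ is spent. We show that Bob can afford it.
\begin{itemize}
\item Suppose that $Z=T_j$ belongs to $\mathcal F$. By Lemma~\ref{lem:inexact}, the total loss is at least $\lambda(D+1)+K+\lambda j$. So \eqref{eq:small} gives $D+j\le R-1$, and \eqref{eq:prices} gives $D+p_T+p_Z\le3R+2=s$.
\item Suppose that $T=Y$ and $Z=X_j$. Then $D+p_T+p_Z\le R+(R+1)+(R+1)=s$.
\item Suppose that $T=X$ and $Z=Y_j$. Then $k_Z\le w_Z+g_Z<12K$. By \eqref{eq:capacity}, Alice has made fewer than $20K=g_T$ discards. So this case does not occur.
\end{itemize}
Thus Bob runs $Z$ in step~3. By Lemma~\ref{lem:campaign}(3), Alice has then made at least $g_T-L_Z\ge8K$ discards from suits other than $Z$. Since $Z$ is still the only spent shield, this contradicts \eqref{eq:capacity}.
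\end{proof}

\section{Alice's strategy when she wins Exact Change}\label{sec:alice}

In this section Alice has a winning strategy in Exact Change, and Bob plays the deal arbitrarily. Alice will mark some reserve suits as \emph{abandoned} and discard only from those. The other reserve suits are \emph{kept}.

\subsection{The strategy}

\begin{definition}[Alice's strategy]\label{def:alice}
When following suit, Alice plays a high card if she has one, and a low card otherwise. When discarding, she plays a low card of an abandoned suit. Her leads depend on the phase.
\begin{enumerate}
\item In \emph{phase~1}, which begins with the first trick, she leads the clock. The phase ends when she is on lead and Bob has no clock card.
\item In \emph{phase~2}, she leads a low card of a kept suit whose shape has $b>h$. The phase ends when she is on lead and there is no such suit.
\item In \emph{phase~3}, she leads all her high cards, and then all her cards in the clock and the kept suits. After that she plays arbitrarily.
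\end{enumerate}
An attack or reserve suit becomes \emph{bought} if, during phase~1, the number of Alice's high cards in it falls to $E$. Initially this number exceeds $E$, and a trick makes at most one suit bought.

Alice starts in \emph{paying mode}, with $D=0$ and no suit abandoned. In this mode she reacts to purchases as follows.
\begin{enumerate}
\item[(P)] If a bill of value $d$ is bought and $D+d\le R$, she treats it as Bob's next move in Exact Change. She abandons the coins with which her winning strategy pays it, and adds $d$ to $D$.
\item[(X)] If $X$ is bought, she abandons $X_{R-D}$ and enters \emph{shielding mode}.
\item[(Y)] If $Y$ is bought, or a bill of value $d$ with $D+d>R$ is bought, she abandons $Y_{R-D}$ and enters shielding mode.
\end{enumerate}
She ignores all other purchases. Shielding mode is permanent. In it she abandons no further suit and leaves $D$ unchanged.
\end{definition}

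The abandoned coins have total value $D$. So at all times
\begin{equation}\label{eq:abandoned}
 \sum_{S\text{ abandoned}}L_S\le\lambda D+K+\lambda(R-D)=\sigma.
\end{equation}

\subsection{The strategy is legal}

We must show that Alice never runs out of permitted discards. The first lemma describes the play up to any such failure, and the second rules the failure out.

\begin{lemma}[Counts and prices]\label{lem:counts}
The following hold in phases~1 and~2, as long as Alice has been able to discard as prescribed.
\begin{enumerate}
\item Her prescribed leads are possible, Bob wins each of them, and Bob never discards. She is longer than Bob by $N_B+1$ cards in the clock. Each kept suit $S$ has $b\ge h$ and $\ell=L_S+b-h$.
\item The bought suits have total price at most $s$.
\item She holds a high card in every attack or reserve suit that is not bought.
\end{enumerate}
\end{lemma}
\begin{proof}
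Each prescribed lead is a low card in a suit that Bob holds, so he follows and wins. Alice does not discard from the clock or a kept suit, so the difference in length in those suits is constant. In a kept suit, $b-h$ starts at $g_S$. It is unchanged when she plays high and falls by one when she plays low. She plays low only when $b>h$. This proves item~1, and it shows that she leads at most $\sum_{S\text{ kept}}g_S\le E$ times in phase~2.

In phase~1 she leads at most $t$ times and loses the lead each time. So she wins at most $t+1=\tau s+2$ tricks in that phase. Every high card that she plays wins a trick. In a bought suit $S$ she has played at least $\tau p_S-E\ge(\tau-E)p_S$ high cards during phase~1. A total price of $s+1$ or more would thus require at least
\[
 (\tau-E)(s+1)=\tau s+3
\]
such tricks. This proves item~2.

A suit that is not bought has at least $E+1$ high cards throughout phase~1. Phase~2 begins with Alice on lead, and she leads at most $E$ times in it, losing the lead each time. So she wins at most $E$ tricks in phase~2 and plays at most $E$ high cards. This proves item~3.
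\end{proof}

In particular, the coins and the filler are never bought, since each has price $s+1$.

\begin{lemma}[Enough discards]\label{lem:enough}
Whenever Alice must discard in phase~1 or~2, she holds a low card of an abandoned suit.
\end{lemma}
\begin{proof}
Consider the first trick at which this fails. The counts of required discards below include this trick. By Lemma~\ref{lem:counts}, Alice can be void in the suit led only if it is a bought attack suit, or a shield that is both abandoned and bought. She never discards from an attack suit $S$, so leads of $S$ require at most $g_S$ discards in total.

\emph{Paying mode.} No shield is abandoned, and the bought attack suits are exactly the bills handled by rule~(P). They require at most $4\lambda D$ discards. The abandoned coins initially have $4\lambda D$ low cards. Alice never leads these cards in phases~1 and~2, and she never follows suit with them, because she holds a high card in every coin. So they suffice.

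\emph{Shielding mode.} Let $Z=T_{R-D}$ be the abandoned shield, where $T\in\{X,Y\}$. We use Lemma~\ref{lem:counts}(2) twice.

First, the test other than $T$ is not bought. If the mode changed because $T$ was bought, this follows from $p_X+p_Y=s+1$. Otherwise $T=Y$ and bills of total price at least $R+1$ are bought, and it follows from $(R+1)+p_X=s+1$.

Second, $T$ and $Z$ are not both bought. Indeed, bills of total price $D$ are bought, and $D+p_T+p_Z=s+1$ by \eqref{eq:prices}.

All bills together require at most $4\lambda\Delta\le K\le L_Z$ discards. If $Z$ is not bought, then at most $L_Z+g_T=L_Z+g_Z$ discards are required in total. Alice still holds a high card in $Z$, so all its $g_Z+L_Z$ low cards have been available for discarding, and they suffice.

If $Z$ is bought, then $T$ is not, so attack suits require at most $L_Z$ discards. Alice is initially longer in $Z$ by $L_Z$ cards. She therefore stays at least as long as Bob in $Z$, and no lead of $Z$ requires a discard. She plays her high cards first when following, so she follows with at most $g_Z$ low cards of $Z$. The other $L_Z$ suffice.
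\end{proof}

\subsection{The theorem}

\begin{theorem}[Alice's guarantee]\label{thm:alice}
If Alice wins the instance of Exact Change, her strategy holds Bob to at most $\theta_0$ tricks.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:counts} and~\ref{lem:enough}, she can follow the strategy in phases~1 and~2. She holds a high card of the filler throughout these phases, so the play cannot end in them. Hence phase~3 is reached.

At its start, Bob is void in the clock and Alice holds $N_B+1$ clock cards. Each kept suit $S$ has $b=h$ and $\ell=L_S$. All her high cards win when she leads them. Afterwards Bob is void in every kept suit, whatever he has discarded. So her remaining cards in the clock and the kept suits also win.

Every high card that she played earlier won a trick as well. Thus the only cards that she can lose are $t$ clock cards, $g_S$ low cards of each kept suit, and the $g_S+L_S$ low cards of each abandoned suit. By \eqref{eq:abandoned}, there are at most $t+E+\sigma=\theta_0$ of these.
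\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take the deal of Section~\ref{sec:construction}, and apply Theorems~\ref{thm:bob} and~\ref{thm:alice}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:membership} gives membership. Theorem~\ref{thm:change} and Theorem~\ref{thm:reduction} with $\lambda=1$ give hardness for solid deals with Bob on lead and the target $\theta_0+1$. It remains to turn this target into a majority.

The low cards of the reserve suits show that $N_A\ge E+L_{X_R}=E+\sigma$. Also $N_B\ge E+g_X\ge E+\sigma$ and $\tau(s+1)\ge t$. By \eqref{eq:size}, the number $\beta=n-2\theta_0$ is therefore positive. Add a suit of shape $(0,\beta,\beta)$. The new hand size is $n'=n+\beta$, and
\[
 n'/2=\theta_0+\beta=n-\theta_0.
\]

If Bob wins Exact Change, he first takes the $\beta$ tricks of the new suit. This leaves the original deal with Bob on lead, so he takes more than $n'/2$ tricks in all.

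If Alice wins Exact Change, she uses the strategy of Definition~\ref{def:alice}, treating the new suit as neither attack nor reserve. In phases~1 and~2 neither player discards from it. So whenever Bob leads it, she follows, Bob keeps the lead, and no other suit changes. The arguments of Section~\ref{sec:alice} apply unchanged, and she wins at least $n-\theta_0=n'/2$ tricks.
\end{proof}

The scale $\lambda$ gives the result on approximation.

\begin{theorem}[Approximation]\label{thm:approx}
For every fixed $0<\varepsilon<1$, it is $\PSPACE$-hard to approximate the value of a solid deal with $n$ cards per hand within an additive error of $n^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
Fix an instance of Exact Change, and let $n_1$ be the hand size of the construction for $\lambda=1$. Every count in the construction is an affine function of $\lambda$ with nonnegative coefficients. So the hand size at scale $\lambda$ satisfies $n\le\lambda n_1$. Choose $\lambda=(3n_1)^{\lceil1/\varepsilon\rceil}$, which is polynomial in the size of the instance. Then
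\[
 n^{1-\varepsilon}\le n_1\lambda^{1-\varepsilon}\le\lambda/3.
\]
An estimate with this error distinguishes the two cases of Theorem~\ref{thm:reduction}.
\end{proof}

\section{Consequences and open questions}\label{sec:consequences}

\paragraph{More hands.} In the team game of~\cite{BJS}, each hand belongs to one of two teams and plays one card to each trick. Fix any number of hands and any seating in which both teams occur. Give Alice's cards to a hand of one team and Bob's cards to a hand of the other. Fill all remaining hands with cards of one new suit. That suit is never led, so the extra hands never win a trick, and the value is unchanged. Thus the team game is $\PSPACE$-complete for every such seating. This includes the four-hand seating of Bridge, when the number of suits is unbounded.

\paragraph{Open questions.}
\begin{itemize}
\item \emph{A fixed number of suits.} Our deals use one suit for each bill and each coin. We do not know the complexity of two-person whist with four suits, or even with two. By Section~\ref{sec:membership}, solid deals with a fixed number of suits are easy.
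\item \emph{Linear error.} Theorem~\ref{thm:approx} does not exclude a polynomial-time algorithm with additive error $\varepsilon n$ for each fixed $\varepsilon>0$. Does one exist?
\item \emph{Nearly symmetric deals.} In our deals the players' suit lengths differ greatly. Does the theory of symmetric deals~\cite{WastlundSymmetric} extend to deals in which the total difference in length is bounded?
\end{itemize}

\appendix
\section{Deals with two blocks per suit}\label{app:two}

With two blocks per suit, the game is a race in which each player solves a knapsack problem.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
It suffices to decide, for each $1\le\theta\le n$, whether the value is at least $\theta$. Give Bob the target $\theta$ and Alice the target $n+1-\theta$. In every play exactly one target is reached. Write $\theta_P$ for the target of player $P$.

The cards in the highest block of a suit are \emph{top cards}. Let $a_P$ be the number of top cards of $P$. A \emph{prospect} of $P$ is a suit in which the opponent holds $p\ge1$ top cards and $P$ holds $p+g$ cards, with $g\ge1$. Its price is $p$ and its yield is $g$. Let $t_P$ be the least total price of a set of prospects of $P$ with total yield at least $\theta_P-a_P$, or $\infty$ if there is no such set. This is a knapsack problem with numbers at most $n$, so $t_P$ can be computed in polynomial time.

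Let $P$ be the player with the smaller value of $t_P$, breaking ties in favor of the player on lead. Let $Q$ be the opponent. We refer to $P$ as she and to $Q$ as he, and we show that $P$ can reach her target.

First, $t_P$ is finite. If $G$ is the total yield of her prospects, counting her cards gives $n\le a_P+a_Q+G$. If $t_P=\infty$, then $a_P+G\le\theta_P-1$, so $a_Q\ge\theta_Q$ and $t_Q=0$. This contradicts the choice of $P$.

\emph{Case $t_P=0$.} Here $a_P\ge\theta_P$. If $P$ is on lead, she plays her top cards. Otherwise $t_Q\ge1$, so $a_Q<\theta_Q$. Until she wins a trick, she discards cards other than top cards while she has any, and afterwards cards of suits in which she is longer. She thus keeps a top card in every suit in which $Q$ holds cards of the lower block. So $Q$ wins only with top cards, and she gains the lead after at most $a_Q$ tricks for $Q$. If she has discarded no top card, she wins $a_P$ tricks in all. Otherwise she holds only top cards and wins all remaining tricks, for a total of at least $n-a_Q\ge\theta_P$.

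\emph{Case $t_P\ge1$.} She chooses an optimal set of prospects. She \emph{reserves} her top cards, $p$ \emph{forcing cards} in each chosen prospect of price $p$, and a total of $\theta_P-a_P\ge1$ further cards in the chosen prospects. She follows suit in the chosen prospects with forcing cards, and she leads forcing cards while she has any. She discards only unreserved cards. When she is on lead with no forcing card, $Q$ is void in the chosen prospects. She then plays her remaining reserved cards and reaches $\theta_P$ tricks. The play cannot end earlier, because she holds the further cards until then.

It remains to show that she always has an unreserved card to discard. Consider a first failure, and let $y$ be the number of tricks that she has won. She has led at most $t_P$ times and lost the lead each time. So $y\le t_P-1$ if she led first, and $y\le t_P$ otherwise. In both cases $y<t_Q$.

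Her $y$ tricks are exactly those to which she has played top cards. So the prospects of $Q$ in which her top cards are gone have total price less than $t_Q$. If $G'$ is their total yield, the definition of $t_Q$ gives
\[
 a_Q+G'\le\theta_Q-1=n-\theta_P.
\]
Including the current trick, $Q$ has won at most $G'$ tricks with cards other than top cards. Hence his tricks, including the current one, and his unplayed top cards together number at most $n-\theta_P$.

On the other hand, let $f$ be the number of her remaining forcing cards. Her hand consists of $\theta_P-y+f$ reserved cards, so $Q$ has won $n-\theta_P-f$ earlier tricks. He also wins the current trick. He still holds $f$ top cards in the suits of her forcing cards, since the current trick is in a suit where she is void. These add up to $n-\theta_P+1$, a contradiction.
\end{proof}

\end{document}
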